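\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}

\title{Optimal coupling gradients in networks with many clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the links between $M$ clusters of unequal size should be biased to maximize the synchronizability of a random clustered network, a problem previously solved for $M=2$. We obtain a closed-form upper bound for all $M$ and all gradient fields, and construct a field that attains it under an explicit condition. For large $M$ and a fixed relative spread of sizes, the condition is sharp up to a logarithmic factor. For many clusters whose sizes lie within a factor of two, the optimum is asymptotic to the fraction of inter-cluster links, at all link densities. It is reached by a field pointing from small to large clusters, whereas fields pointing from large to small clusters give no gain at leading order. For any bounded size ratio our construction asymptotically achieves at least $8/9$ of the optimum. We also find the best one-way hierarchy of clusters.
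\end{abstract}

\maketitle

Many biological networks, from metabolism \cite{Ravasz} to the cerebral cortex \cite{Scannell}, consist of densely connected groups joined by sparser links. Such networks are hard to synchronize, because differences between the groups relax slowly \cite{Arenas,Huang}. The groups are usually numerous and unequal in size, and the influence of one on another need not be returned in equal measure. The same holds for circuits and computer networks, where the asymmetry can be chosen by the designer. This paper asks what the best choice is.

The closest earlier work is that of Wang, Huang, Lai, and Lai \cite{WHLL}, who moved an amount $g$ of coupling from one direction of each inter-cluster link to the other. For two clusters they found the optimal $g$ in closed form. For more clusters they gave an explicit formula at $g=1$, based on a numerically observed eigenvector, in which only the two largest clusters appear. They concluded that the gradient should point from large to small clusters. Later studies compared driving directions between two clusters \cite{Acta} and gave algorithms for orienting or reweighting links \cite{Zeng,Wu}. Exact optima are known when links or weights can be assigned freely \cite{NM,LUL,DEP}. These results do not apply when the internal links are fixed and every other link must keep its total weight. To our knowledge, that problem has not been solved beyond two clusters.

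We allow each pair of clusters its own gradient and optimize over all of them. There are three findings. First, the two-cluster optimum is a special case of an exact formula for any number of clusters [Eqs.~(\ref{eq:star}) and (\ref{eq:cond})]. Second, for many clusters the optimum can be located even where that formula is out of reach [Eqs.~(\ref{eq:many}) and (\ref{eq:mu})], and the favorable direction is then opposite to the two-cluster one. Third, the best one-way hierarchy starts with the largest cluster and continues in \emph{increasing} order of size [Eq.~(\ref{eq:driver})].

Consider $M\ge2$ clusters, labeled so that $n_1\le\dots\le n_M$. Write $S_j=\sum_{m\le j}n_m$, $R_j=\sum_{m\le j}n_m^2$, $N=S_M$, and $R=R_M$. As in Ref.~\cite{WHLL}, links are present independently, with probability $p_s$ inside a cluster and $p_l$ between clusters, where $p_s>p_l>0$. Put $a=p_s/p_l-1$. A \emph{gradient field} is any antisymmetric $M\times M$ matrix $G$ with entries $|g_{mk}|\le1$. A link acts from cluster $k$ on cluster $m$ with weight $A_{mk}=1+g_{mk}$, so $g_{mk}>0$ means that the field points from $k$ to $m$. The uniform gradients of Ref.~\cite{WHLL} form a one-parameter subfamily. The coupling matrix $C$ is the identity minus the row-normalized weight matrix. Synchronizability is measured by ${\rm Re}\,\lambda_2$, the smallest real part among the eigenvalues of $C$ once the trivial zero is removed \cite{PC,WHLL}.

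In units of $p_l$, the mean weighted degree in cluster $m$ is $\kappa_m=an_m+\sum_kA_{mk}n_k$. Define the stochastic matrix
\begin{equation}
P_{mk}=(a\delta_{mk}+A_{mk})\,n_k/\kappa_m ,
\end{equation}
and let $\Lambda(G)$ be the smallest real part of the $M-1$ nontrivial eigenvalues of $I-P$. The matrix $P$ is similar to $E(aI+A)E$, with $E={\rm diag}\sqrt{n_m/\kappa_m}$. The latter has a positive definite symmetric part, so all eigenvalues of $I-P$ have real part below $1$.

When $N\to\infty$ at fixed $M$, $p_s$, $p_l$, and $n_m/N$, we have ${\rm Re}\,\lambda_2\to\Lambda(G)$ in probability, uniformly in $G$. Indeed, with probability tending to one, every block of the adjacency matrix is within $O(\sqrt N)$ of its mean in operator norm, and the number of links from any node to any cluster is within $O(\sqrt{N\ln N})$ of its mean \cite{Vershynin}. All degrees are of order $N$, so $\|C-\bar C\|\to0$ uniformly in $G$. Here $\bar C$ acts as $I-P$ on vectors that are constant on clusters, and as the identity on their orthogonal complement. By Cramer's rule, the resolvent of $\bar C$ is $O(x^{-M})$ at a small distance $x$ from its spectrum. Along the segment from $\bar C$ to $C$ each eigenvalue therefore moves by $O(\|C-\bar C\|^{1/M})$, which proves the claim. Our task is thus to find $\Lambda_{\rm opt}=\max_G\Lambda(G)$.

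Antisymmetry gives the sum rule
\begin{equation}\label{eq:sum}
\sum_mn_m\kappa_m=N^2+aR\equiv W ,
\end{equation}
and $\mu=(N^2-R)/W$ is the fraction of links that join different clusters. By the Cauchy--Schwarz inequality,
\[
{\rm tr}\,P=(a+1)\sum_m\frac{n_m}{\kappa_m}\ge\frac{(a+1)N^2}{W}=1+a\mu .
\]
The smallest real part cannot exceed the average, so every field satisfies
\begin{equation}\label{eq:star}
\Lambda(G)\le\Lambda^*\equiv1-\frac{a\mu}{M-1}.
\end{equation}
Equality holds exactly when all degrees $\kappa_m$ coincide and all nontrivial eigenvalues have the same real part. We now show that $\Lambda_{\rm opt}=\Lambda^*$ whenever
\begin{equation}\label{eq:cond}
a\Delta\left(\frac1N+\frac{\chi_M}{n_1}\right)\le1,
\end{equation}
where $\Delta=n_M-n_1$ and
\[
\chi_M=\min\left\{\frac{\lceil\log_2(M-1)\rceil}{2},\;
4e\ln M\sqrt{\frac{\ln(2M^2)}{M-1}}\right\}.
\]

Let $D={\rm diag}(n_m)$ and $v_m=\sqrt{n_m/N}$. Substitution into $\kappa_m$ shows that the antisymmetric matrices giving equal degrees, $\kappa_m=W/N$, are precisely
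\begin{equation}\label{eq:field}
g_{mk}=a\left(\frac{n_k-n_m}{N}+\frac{X_{mk}}{\sqrt{n_mn_k}}\right),
\end{equation}
with $X^T=-X$ and $Xv=0$. For these,
\[
\frac WN D^{1/2}PD^{-1/2}=a(D+X)+Nvv^T+a(vv^TD-Dvv^T).
\]
The trivial eigenvector is $v$, and the last two terms vanish on compression to $v^\perp$. The nontrivial eigenvalues of $P$ are therefore those of $(aN/W)(H+X)$, where $H$ is the compression of $D$ to $v^\perp$. Put $d=M-1$ and $\theta={\rm tr}\,H/d$. We want $H+X$ to have the single eigenvalue $\theta$. With no restriction on $X$, equalizing a spectrum in this way is known from the theory of nonreversible diffusions \cite{HHS,LNP}, and we use the triangular form of the solution \cite{ZMSZ}. The additional difficulty here is that every entry of $X$ must be small enough to keep the weights nonnegative.

Let $f_i$ be orthonormal eigenvectors of $H$, with eigenvalues $h_i\in[n_1,n_M]$. Define $u_j=\sum_i\tau_iU_{ij}f_i$, where $\tau_i=\pm1$ and $U$ is a real orthogonal Fourier matrix. Its columns are $d^{-1/2}$, also $(-1)^id^{-1/2}$ if $d$ is even, and the pairs
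\[
\sqrt{\tfrac2d}\cos\!\left(\tfrac{2\pi ik}{d}+\phi_k\right),\quad
\sqrt{\tfrac2d}\sin\!\left(\tfrac{2\pi ik}{d}+\phi_k\right)
\]
for $0<k<d/2$. The unpaired columns give $u_j^THu_j=\theta$. A pair gives $\theta\pm d^{-1}\sum_ih_i\cos(4\pi ik/d+2\phi_k)$. This sum changes sign under $\phi_k\to\phi_k+\pi/2$, so we can choose $\phi_k$ to make it vanish. Then $H$ has constant diagonal $\theta$ in the basis $u_j$.

Let $H'=H-\frac12(n_1+n_M)I$, so that $\|H'\|\le\Delta/2$, and put $H'_{ji}=u_j^TH'u_i$. For distinct real numbers $t_j$ set
\begin{equation}\label{eq:X}
X=\sum_{j\ne i}{\rm sgn}(t_j-t_i)\,H'_{ji}\,u_ju_i^T .
\end{equation}
When the basis is ordered by $t_j$, the matrix $H+X$ is triangular with diagonal $\theta$, as required. It remains to arrange that $|X_{mk}|\le\chi_M\Delta$.

The first value of $\chi_M$ follows from a standard halving argument (cf.~Ref.~\cite{Kahan}). Bisect the ordered basis repeatedly. Each of the $\lceil\log_2d\rceil$ levels contributes to $X$ a direct sum of antisymmetrized off-diagonal blocks of $H'$, of norm at most $\Delta/2$.

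For the second value take $M\ge3$ and choose the signs and the order at random. Since $\sum_iU_{ij}^2(f_i)_m^2\le2/d$, Hoeffding's inequality gives ${\rm Prob}[|(u_j)_m|>\beta]\le2e^{-\beta^2d/4}$ for independent uniform signs. There are fewer than $M^2$ such components. We can therefore fix signs for which all of them are at most $\beta=2\sqrt{\ln(2M^2)/d}$ in modulus. For given $m,k$ write $\xi_j=(u_j)_m$, $\eta_j=(u_j)_k$, $c_{ji}=H'_{ji}(\xi_j\eta_i-\xi_i\eta_j)$, and
\[
c_j=\sum_ic_{ji}=\xi_j(H'\eta)_j-\eta_j(H'\xi)_j .
\]
The vectors $\xi,\eta$ have length at most $1$, and the rows of $H'$ have length at most $\Delta/2$. Hence
\[
\sum_jc_j^2\le\beta^2\Delta^2,\qquad\sum_{i<j}c_{ji}^2\le\beta^2\Delta^2/2 .
\]
Let the $t_j$ be independent and uniform on $[0,1]$. For $0<|x|<1$ we have ${\rm sgn}\,x=2x+\psi(x)$, where $\psi(x)=1-2(x-\lfloor x\rfloor)$ is periodic with mean zero and $|\psi|\le1$. Using $\sum_jc_j=0$, we obtain
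\[
X_{mk}=\sum_j(2t_j-1)c_j+\sum_jY_j,\quad Y_j=\sum_{i<j}\psi(t_j-t_i)c_{ji}.
\]
For any martingale differences $V_j$ and $\nu\ge2$, the $L^\nu$ norms obey $\|\sum V_j\|_\nu^2\le(\nu-1)\sum\|V_j\|_\nu^2$ \cite{Rio}. This applies to the first sum and to the sequence $Y_j$. It also applies inside each $Y_j$ after conditioning on $t_j$, when the terms are independent and centered. Thus
\[
\|X_{mk}\|_\nu\le\left(\sqrt{\nu-1}+\frac{\nu-1}{\sqrt2}\right)\beta\Delta\le\nu\beta\Delta .
\]
With $\nu=2\ln M$, the expectation of $\sum_{m,k}|X_{mk}|^\nu$ is at most $(e\nu\beta\Delta)^\nu$. Some order therefore has $\max|X_{mk}|\le e\nu\beta\Delta$. This completes the proof that Eq.~(\ref{eq:cond}) implies $\Lambda_{\rm opt}=\Lambda^*$.

For $M=2$ we have $X=0$ and $\chi_2=0$. Equation~(\ref{eq:field}) is then the optimal gradient of Ref.~\cite{WHLL}, and Eq.~(\ref{eq:cond}) says exactly that it does not exceed $1$. For $M=3$ the off-diagonal entry of $H$ in our basis is, up to sign, half the difference of its eigenvalues. From ${\rm tr}\,H=N-R/N$ and $\det H=3n_1n_2n_3/N$ we find, for cyclic $(m,k,j)$,
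\begin{align*}
g_{mk}&=\frac aN\,(n_k-n_m+\zeta n_j),\\
\zeta^2&=\frac{(n_1n_2+n_2n_3+n_3n_1)^2}{Nn_1n_2n_3}-3 .
\end{align*}
The optimum thus combines a flow from large to small clusters with a circulation. For sizes in the ratio $4:5:6$, $p_s=0.7$, and $p_l=0.2$, Eq.~(\ref{eq:cond}) holds and $\Lambda_{\rm opt}=93/167$. Because $\chi_M\to0$, the condition also holds for \emph{any} fixed $p_s>p_l$ and any bounded ratio $n_M/n_1$ once $M$ is large enough.

The condition cannot be relaxed by much. If $\Lambda(G)=\Lambda^*$, then $H-\theta I+X$ has purely imaginary eigenvalues, so its square has nonpositive trace. In Frobenius norm this reads $\|H-\theta I\|_F\le\|X\|_F$, as in Ref.~\cite{ZMSZ}. Now $aX$ is a compression of $D^{1/2}GD^{1/2}$, so $a\|X\|_F\le N$. If $s$ is the standard deviation of the sizes, then
\[
\|H-\theta I\|_F^2\ge\|D-\theta I\|_F^2-2\|(D-\theta I)v\|^2\ge Ms^2-2\Delta^2 .
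\]
Attaining $\Lambda^*$ therefore requires $a^2(Ms^2-2\Delta^2)\le N^2$. When $s$, $\Delta$, and $n_1$ are comparable, the bound is attained for $a\lesssim\sqrt M/(\ln M)^{3/2}$ and is unattainable for $a\gg\sqrt M$.

What happens when the clusters are more weakly connected than this? The question matters, since a finite fraction of the links is internal only if $a$ is at least of order $M$. Put
\[
F(z)=\frac{z-1}{z+a},\qquad z_m=\frac{\kappa_m}{n_m}-a .
\]
The function $F$ is increasing, $1-P_{mm}=F(z_m)$, and $\mu=F(N^2/R)$. Define two numbers that depend only on the sizes,
\begin{align}
y_-&=\min_{1\le i\le M}\frac{N^2}{R-R_{i-1}+n_iS_{i-1}/2},\nonumber\\
y_+&=\min_{1\le i\le M}\frac{N^2-S_{i-1}^2}{R-R_{i-1}} .
\end{align}
We shall prove that
\begin{equation}\label{eq:many}
F(y_-)\le\Lambda_{\rm opt}\le[1+o(1)]\,F(y_+).
\end{equation}
The lower bound holds for all parameters. In the upper bound, and from here on, $o(1)$ refers to $M\to\infty$ with $n_M/n_1\le r$ for a fixed $r$. It is uniform in the sizes, the field, $p_s$, and $p_l$.

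For the lower bound we attach the clusters one at a time, from the smallest upward. Suppose clusters $1,\dots,j$ are wired, and let $\kappa_m$ be their degrees within this subnetwork. Put $y=\kappa_j/n_j-a$, $w_m=\kappa_m/(a+y)$, and $Z=\sum_{m\le j}n_mw_m$. We maintain the inequalities
\begin{equation}\label{eq:ind}
n_m\le w_m\le n_j,\quad0\le A_{mj}\le w_m/n_j\quad(m\le j),
\end{equation}
which hold for $j=1$, where $y=1$. The next cluster, of size $n=n_{j+1}$, is attached with
\begin{equation}\label{eq:nested}
A_{m,j+1}=\frac{bw_m}{n},\quad
b=\max\left\{0,\frac{2S_jn+n^2-yn^2}{Z+n^2}\right\}.
\end{equation}

We first check that $b\le1$. We have $yn_j=2S_j-\sum_{m\le j}n_mA_{mj}$, and by Eq.~(\ref{eq:ind}) the last sum is at most $Z/n_j\le S_j$. Hence $2S_jn_j-yn_j^2\le Z$ and $yn_j\ge S_j$. The second inequality makes $2S_jn-yn^2$ decreasing for $n\ge n_j$. It is therefore at most $Z$, which gives $b\le1$.

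After the step the old degrees are $(a+y+b)w_m$, and the new value of $y$ is $y'=1+2S_j/n-bZ/n^2$. If $b>0$, then $y'=y+b$ and the old $w_m$ are unchanged. If $b=0$, then $y'\le y$ and they can only grow. They remain below $n$, because $\kappa_m\le an_j+2S_j<\kappa_{j+1}$. In both cases $w_{j+1}=n$, and Eq.~(\ref{eq:ind}) is preserved. The completed field has $0\le A_{mk}\le1$ for $m<k$. It is thus admissible, and each of its nonzero components points from the smaller to the larger label.

Its spectrum can be read off. Every step multiplies the old degrees by a common factor, so in the completed network $P_{mk}$ takes a single value $\pi_k\ge0$ for all $m<k$. The nested subspaces $\{x_1=\dots=x_k\}$ are then invariant under $P$, and $P$ acts on successive quotients as multiplication by $P_{kk}-\pi_k$. The nontrivial eigenvalues of $I-P$ are
\begin{equation}\label{eq:spec}
F(z_k)+\pi_k,\qquad k=2,\dots,M .
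\end{equation}
With $y$ now denoting the final value, $w_k\ge n_k$ means $z_k\ge y$. Hence $\Lambda\ge F(y)$.

To bound $y$, let $i$ be the last cluster attached with $b=0$, or $i=1$ if there is none. Let $\hat y=1+2S_{i-1}/n_i\le y$ be the value at that stage. From then on $\sigma=Z-R_j\ge0$ stays constant. The sum rule (\ref{eq:sum}) at stages $M$ and $i$ gives
\begin{align*}
\frac{N^2}{y}-R&=\Big(1+\frac ay\Big)\sigma\le\Big(1+\frac a{\hat y}\Big)\sigma=\frac{S_i^2}{\hat y}-R_i\\
&=\frac{n_iS_{i-1}^2}{2S_{i-1}+n_i}-R_{i-1}\le\frac{n_iS_{i-1}}2-R_{i-1}.
\end{align*}
So $y\ge y_-$, which proves the lower bound in Eq.~(\ref{eq:many}).

The upper bound starts from the counting argument behind Landau's condition on tournament scores \cite{Landau}. For every field and every $i$,
\[
\sum_{m\ge i}n_m^2z_m=\sum_{m\ge i}\sum_kn_mn_kA_{mk}\le N^2-S_{i-1}^2 ,
\]
so $\min_mz_m\le y_+$. For a non-normal matrix a small diagonal entry does not by itself force a small eigenvalue. It does so here: with $\omega=M/(a+1)$, we claim that
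\begin{equation}\label{eq:diag}
\Lambda(G)\le\min_mF(z_m)+o(1)\,\omega .
\end{equation}

To prove this, put $L=(I-P)/\omega$, $\gamma=\Lambda/\omega$, and $c=2r$. Since $\kappa_m\ge(a+1)n_m$, the off-diagonal entries of $L$ lie in $[-c/M,0]$. Take a unitary Schur form of $L$ whose first basis vector is constant, and let $T$ be the remaining triangular block. Its strictly upper part $T_+$ satisfies $\|T_+\|_F\le\|L-L^T\|_F\le c$.

Fix $0<\epsilon<c$. Cut the indices into consecutive intervals, extending each as far as possible while its diagonal block of $T_+$ has Frobenius norm at most $\epsilon$. The rows of every interval but the last carry squared norm greater than $\epsilon^2$, so there are at most $1+c^2/\epsilon^2$ intervals. Conjugate $T$ by the diagonal matrix equal to $(\epsilon/c)^i$ on the $i$th interval. This reduces the operator norm of $T_+$ to at most $2\epsilon$, and therefore
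\[
\|e^{-tT}\|\le Be^{-(\gamma-2\epsilon)t},\qquad B=(c/\epsilon)^{c^2/\epsilon^2}.
\]
The constant $B$ does not depend on $M$. (Estimates through the departure from normality go back to Refs.~\cite{Henrici,Gil}.)

On the other hand, $e^{-tL}$ is the transition matrix of a Markov chain. Thus $(e^{-tL})_{mm}\ge e^{-tL_{mm}}$, and $(e^{-tL})_{km}\le ct/M$ for $k\ne m$. The difference of two coordinate vectors is orthogonal to the constant vector, so the difference of these entries is at most $\sqrt2\|e^{-tT}\|$. Hence
\[
e^{-tL_{mm}}-ct/M\le\sqrt2Be^{-(\gamma-2\epsilon)t}.
\]
Fix $t$ by $\sqrt2Be^{-\epsilon t}=1/2$. If $\gamma\ge L_{mm}+3\epsilon$, then $L_{mm}\le c$ gives $e^{-ct}\le2ct/M$, which is false for large $M$. This proves Eq.~(\ref{eq:diag}).

Finally, $y_+\ge N/n_M\ge M/r$, and $F(M/r)\ge(1-r/M)\,\omega/(\omega+r)$. If $\omega\le\Omega$ for a fixed $\Omega$, the error in Eq.~(\ref{eq:diag}) is therefore $o(1)F(y_+)$. If $\omega>\Omega$, we use $\Lambda<1\le[1+r/\Omega+o(1)]F(y_+)$. Since $\Omega$ is arbitrary, Eq.~(\ref{eq:many}) follows.

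The two sides of Eq.~(\ref{eq:many}) agree if
\begin{equation}\label{eq:two}
n_iS_{i-1}\le2R_{i-1}\quad\text{for all }i,
\end{equation}
that is, if no cluster exceeds twice the size-weighted mean size of its predecessors. This always holds when $n_M\le2n_1$. In that case, and under Eq.~(\ref{eq:two}) generally, $N^2/R=y_-\le y\le y_+\le N^2/R$, so
\begin{equation}\label{eq:mu}
\mu\le\Lambda_{\rm opt}\le[1+o(1)]\,\mu .
\end{equation}
By induction every step then has $b>0$, with $w_m=n_m$ and $y=S_j^2/R_j$. The field becomes
\begin{equation}\label{eq:explicit}
1+g_{mk}=\frac{n_m}{n_k}\left(\frac{S_k^2}{R_k}-\frac{S_{k-1}^2}{R_{k-1}}\right),\quad m<k ,
\end{equation}
which does not depend on $p_s$ or $p_l$. The factor of two is sharp. For $M-1$ equal clusters and one that is $r>2$ times larger, $y_+\le[2/r+o(1)]M$ while $N^2/R=[1+o(1)]M$, so Eq.~(\ref{eq:mu}) fails for $a\ge M$.

For other size distributions little is lost. From
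\[
n_i(N-S_{i-1})\le R-R_{i-1}\le(N^2-S_{i-1}^2)/y_+
\]
we get $n_i\le(N+S_{i-1})/y_+$. Each denominator in $y_-$ is then at most $[N^2+S_{i-1}(N-S_{i-1})/2]/y_+\le9N^2/(8y_+)$. Thus $y_-\ge8y_+/9$. Since $y_+\to\infty$, the field (\ref{eq:nested}) always achieves
\begin{equation}
\Lambda\ge[8/9-o(1)]\,\Lambda_{\rm opt}.
\end{equation}

We can now compare the two directions. For $G=0$ the matrix $E(aI+A)E$ is $aE^2$ plus a positive term of rank one, so interlacing gives $\Lambda(0)\ge1-\max_man_m/\kappa_m\ge F(N/n_M)$. A field pointing from large to small clusters has $g_{Mk}\le0$ for all $k$, and hence $z_M\le N/n_M$. Repeating the upper-bound argument with $N/n_M$ in place of $y_+$, we find for every such field, uniform or not,
\begin{equation}
\Lambda(G)\le[1+o(1)]\,F(N/n_M)\le[1+o(1)]\,\Lambda(0).
\end{equation}
In contrast, for $a\gg M$ the field (\ref{eq:explicit}) multiplies $\Lambda(0)$ asymptotically by $Nn_M/R$. This factor is $9/7$ for sizes spread evenly between $n$ and $2n$. The reason is that the slowest mode is now the departure of one large cluster from all the others, and it is damped by giving that cluster more input.

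The reversal is already visible for three clusters of sizes $n,2n,2n$. Under the uniform large-to-small gradient of Ref.~\cite{WHLL}, the mode $(0,1,-1)$ has eigenvalue $(5-g)/(2a+5-g)$, which decreases with $g$. Equations~(\ref{eq:spec}) and (\ref{eq:explicit}) give $\Lambda=116/(45a+125)$. This is larger for all $g\in[0,1]$ once $a>45/7$.

We turn last to strong gradients. Call a cluster a \emph{driver} if it receives no input from the others. Every one-way hierarchy has a driver. For all $M$, sizes, and densities, the maximum of $\Lambda$ over fields with a driver is
\begin{equation}\label{eq:driver}
\Lambda_{\rm dr}=\frac{2\rho}{a+1+2\rho},\qquad\rho=\min_{j<M}\frac{n_M+S_{j-1}}{n_j}.
\end{equation}
To attain it, order the clusters as $M,1,2,\dots,M-1$ and let each drive all later ones at full strength. Then $P$ is triangular, and its diagonal gives Eq.~(\ref{eq:driver}).

For the converse, delete the driver's row and column from $P$. By the Perron--Frobenius theorem, $1-\Lambda$ is the spectral radius of what remains, and so is at least the smallest row sum of any principal submatrix. Given $j<M$, take the clusters $j,\dots,M$ and remove the driver if it is among them, or cluster $M$ otherwise. At most $n_M+S_{j-1}$ nodes lie outside the resulting set. All row sums within it are therefore at least
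\[
\frac{(a+1)n_j}{(a+1)n_j+2(n_M+S_{j-1})},
\]
which proves $\Lambda\le\Lambda_{\rm dr}$.

The decreasing order gives Eq.~(\ref{eq:driver}) with $\rho$ replaced by $n_M/n_{M-1}$, which is the $g=1$ formula of Ref.~\cite{WHLL} after simplification. It is strictly smaller whenever $n_1<n_{M-1}$. The dependence on only two clusters is thus a feature of that order, in which the small clusters give no input to the second largest. For proportions $20:30:50:200:400$, $p_s=0.7$, and $p_l=0.15$, reordering raises $\Lambda$ from $6/13$ to $15/29$. This crosses the threshold $1/2$ for the chaotic logistic maps studied in Ref.~\cite{WHLL}. For those maps, at unit coupling, the transverse growth factor is $2\max_{i\ge2}|1-\lambda_i|$. In the large-network limit it is at least $2(1-\Lambda)$, with equality for real spectra. All fields constructed here have real spectra, so nothing is lost by measuring them through $\Lambda$.

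Some limits of the theory should be kept in mind. It concerns large clusters, with $N\to\infty$ taken before $M\to\infty$, and we have not tested it by simulation. The second value of $\chi_M$ improves on the first only at very large $M$, and our proof of Eq.~(\ref{eq:diag}) gives only a slow rate of convergence. The exact optimum (\ref{eq:X}) is in general nondiagonalizable, which lengthens transients \cite{NM,DEP} and can enlarge finite-size corrections. The exact value of $\Lambda_{\rm opt}$ at finite $M\ge3$ remains open when $\Lambda^*$ is unattainable. When Eq.~(\ref{eq:two}) fails, its large-$M$ value is determined here only to within the factor $9/8$.

In summary, we have extended the optimization of gradient clustered networks from two clusters to any number. Under Eq.~(\ref{eq:cond}) the maximal synchronizability is exactly $1-a\mu/(M-1)$, and it is reached by equalizing the degrees and adding a circulation. For many clusters of comparable size, in the sense of Eq.~(\ref{eq:two}), it is asymptotic to the fraction $\mu$ of inter-cluster links and is reached by a field pointing from small to large clusters. The favorable direction of coupling thus depends on the number of clusters and on how well they are separated, which should be taken into account when asymmetries in biological networks are interpreted or those in technological networks are designed.

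\begin{thebibliography}{99}
\bibitem{Ravasz} E. Ravasz \emph{et al.}, Science {\bf 297}, 1551 (2002).
\bibitem{Scannell} J. W. Scannell \emph{et al.}, Cereb. Cortex {\bf 9}, 277 (1999).
\bibitem{Arenas} A. Arenas, A. D\'iaz-Guilera, J. Kurths, Y. Moreno, and C. Zhou, Phys. Rep. {\bf 469}, 93 (2008).
\bibitem{Huang} L. Huang, K. Park, Y.-C. Lai, L. Yang, and K. Yang, Phys. Rev. Lett. {\bf 97}, 164101 (2006).
\bibitem{WHLL} X. Wang, L. Huang, Y.-C. Lai, and C. H. Lai, Phys. Rev. E {\bf 76}, 056113 (2007); arXiv:nlin/0612057.
\bibitem{Acta} \emph{Synchronization processes in clustered networks with different inter-cluster couplings}, Acta Phys. Sin. {\bf 62}, 070506 (2013).
\bibitem{Zeng} A. Zeng \emph{et al.}, Phys. Rev. E {\bf 83}, 045101(R) (2011).
\bibitem{Wu} X. Wu, X. Liu, C. Zhang, T. Chen, and W. Lu, arXiv:2605.11728.
\bibitem{NM} T. Nishikawa and A. E. Motter, Phys. Rev. E {\bf 73}, 065106(R) (2006); Proc. Natl. Acad. Sci. USA {\bf 107}, 10342 (2010).
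\bibitem{LUL} S. Lu, J. Urschel, and J. Liu, arXiv:2503.23564.
\bibitem{DEP} L. Dieci, C. Elia, and A. Pugliese, arXiv:2608.07286.
\bibitem{PC} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. {\bf 80}, 2109 (1998).
\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018), Secs.~2.2 and 4.4.
\bibitem{HHS} C.-R. Hwang, S.-Y. Hwang-Ma, and S.-J. Sheu, Ann. Appl. Probab. {\bf 3}, 897 (1993).
\bibitem{LNP} T. Leli\`evre, F. Nier, and G. A. Pavliotis, J. Stat. Phys. {\bf 152}, 237 (2013).
\bibitem{ZMSZ} Q. J. Zhu, Y. Marzouk, K. Spiliopoulos, and B. Zhang, arXiv:2606.05324.
\bibitem{Kahan} W. Kahan, Proc. Am. Math. Soc. {\bf 39}, 235 (1973).
\bibitem{Rio} E. Rio, J. Theor. Probab. {\bf 22}, 146 (2009).
\bibitem{Landau} H. G. Landau, Bull. Math. Biophys. {\bf 15}, 143 (1953).
\bibitem{Henrici} P. Henrici, Numer. Math. {\bf 4}, 24 (1962).
\bibitem{Gil} M. I. Gil', \emph{Operator Functions and Localization of Spectra} (Springer, 2003).
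\bibitem{FHY} Stochastic matrices with a nested structure like the one leading to Eq.~(\ref{eq:spec}) were used, for a different optimization problem, by A. Frigessi, C.-R. Hwang, and L. Younes, Ann. Appl. Probab. {\bf 2}, 610 (1992).
\end{thebibliography}

\end{document}
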